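\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\title[Sharp clustering and frequency locking]{Sharp clustering and frequency locking in one-dimensional excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclic and firefly cellular automata are models of excitable media in which randomly colored integers interact with their neighbors. At the critical interaction range, we find the exact asymptotic density of interfaces and the limit law of the number of excitations. This covers the firefly automaton with any number $\kappa\geq3$ of colors and the cyclic automaton with any odd number. Sharp results were previously known for three colors. We also prove that, throughout the overcoupled regime of the firefly automaton, every site is eventually periodic with period $\kappa+1$. This was known for the smallest overcoupled range.
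\end{abstract}

\maketitle

\section{Introduction}

In a \emph{discrete excitable medium}, each site $x\in\Z$ receives a random color $\xi_0(x)\in\{0,\dots,\kappa-1\}$, and the colors then evolve by a deterministic local rule. We consider two such rules. Both depend on an integer $\kappa\geq 3$ and an \emph{interaction range} $r\geq1$, and colors are added modulo $\kappa$. The \emph{cyclic cellular automaton} (CCA) is
\[
\xi_{t+1}(x)=\begin{cases}\xi_t(x)+1,&\text{if a neighbor of $x$ has color in }\xi_t(x)+\{1,\dots,r\},\\ \xi_t(x),&\text{otherwise.}\end{cases}
\]
The \emph{firefly cellular automaton} (FCA) is
\[
\xi_{t+1}(x)=\begin{cases}\xi_t(x),&\text{if $1\leq \xi_t(x)\leq r$ and a neighbor of $x$ has color $0$},\\ \xi_t(x)+1,&\text{otherwise.}\end{cases}
\]
In either rule, $x$ is \emph{excited} at time $t$ if the first case applies. FCA was introduced by Lyu \cite{Lyu} as a model of pulse-coupled oscillators: a site \emph{blinks} when it has color $0$, and doing so delays any neighbor that blinked recently.

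Fisch \cite{Fisch} proved that the density of interfaces in three-color CCA is asymptotic to $\sqrt{2/(3\pi t)}$. Analogues for the Greenberg--Hastings model appear in \cite{DS,FG}, and Lyu and Sivakoff \cite{LS} treated three-color FCA. These proofs view interfaces as arrows that move at constant speed and annihilate on contact. With more colors, arrows pile up on edges, so that their speeds are random, and in FCA they may reverse direction. Aguirre, Lyu, and Sivakoff \cite{ALS} overcame enough of these difficulties to identify three phases as $r$ varies. Their results leave the critical asymptotics undetermined for $\kappa\geq4$, and they describe the eventual behavior of every site in overcoupled FCA for only one value of $r$. We settle both points.

\subsection{Notation and key quantities}
The initial colors are independent and identically distributed, and each color has positive probability. The \emph{uniform case}, in which all colors are equally likely, is the one studied in \cite{ALS}. The main statistics are
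\[
D_t:=\P(\xi_t(0)\neq\xi_t(1))\qquad\text{and}\qquad \EE_t(x):=\#\{0\leq s<t\colon x\text{ is excited at time }s\}.
\]
By a \emph{critical system} we mean FCA with $r=\lfloor\kappa/2\rfloor$, or CCA with $\kappa$ odd and $r=\lfloor\kappa/2\rfloor$. We set $p=\kappa$ for FCA and $p=1$ for CCA. FCA is \emph{overcoupled} when $\lfloor\kappa/2\rfloor<r\leq\kappa-2$.

Let $M$ be the maximum over $[-1,1]$ of a standard two-sided Brownian motion. It has the law of $\max(|Z|,|Z'|)$ for independent standard normal variables $Z,Z'$, so $\E M=2/\sqrt\pi$. We write $C$ for positive constants that depend only on the system.

\subsection{Clustering and frequency locking}
Our first result describes the critical systems.

\begin{theorem}\label{thm:crit}
For every critical system there is a constant $\sigma\in(0,\infty)$ such that the following hold as $t\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $D_t\sim\sigma\sqrt{p/(\pi t)}$.
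\item $\EE_t(0)/\sqrt t$ converges in distribution to $\sigma M/\sqrt p$, and the means converge.
\item For $0<a<2$,
\[
\P\big(\xi_t\text{ is constant on }[0,at/p]\big)\to1-\frac4\pi\arcsin\sqrt{\frac a{a+2}}.
\]
\end{enumerate}
In the uniform case with $\kappa$ odd,
\begin{equation}\label{eq:formula}
\sigma^2=\frac{\kappa^2-1}{12}\quad\text{for CCA},\qquad
\sigma^2=\frac{(\kappa^2-1)(\kappa^3-2\kappa^2+2\kappa-3)}{12\kappa^3}\quad\text{for FCA}.
\end{equation}
\end{theorem}

Part (i) sharpens \cite[Theorem 1(ii)]{ALS}, which states that $D_t=\Theta(t^{-1/2})$. Part (ii) sharpens \cite[Theorem 2]{ALS}, which bounds the rescaled excitation count between two multiples of $M$ and identifies the limit for $\kappa=3$. Setting $\kappa=3$ in \eqref{eq:formula} recovers the known constants $\sqrt{2/(3\pi)}$ and $\sqrt{8/(9\pi)}$ in (i). Part (iii) shows that the cluster at the origin has length of order $t$, although the mean distance between interfaces has order $\sqrt t$.

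For FCA with $\kappa$ even, $\sigma^2$ is given by the finite sum \eqref{eq:sigma}, for which we have no closed form. We do not treat CCA with $\kappa$ even and $r=\kappa/2-1$. That system has stationary interfaces, and it includes the four-color problem raised in \cite{Fisch}.

Our second result describes the overcoupled regime.

\begin{theorem}\label{thm:over}
In overcoupled FCA, almost surely every site is eventually periodic with period $\kappa+1$.
\end{theorem}

In \cite[Theorem 1(iii)]{ALS} this is proved for $r=\lfloor\kappa/2\rfloor+1$. For larger $r$ it is shown there for a positive density of sites.

\subsection{Proof methods}
Both theorems rest on an observation about a single edge in FCA. Once a blink of one endpoint fails to delay the other, all later blinks of the two sites fall into nearby pairs, and only the later blink of each pair has an effect (Lemma \ref{lem:pair}). This holds regardless of what happens at other sites.

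At criticality, such a failure occurs on every edge within a bounded time. We can then lift the colors to an integer height function that starts as a random walk and increases with each excitation. Height functions of this kind were used for excitable media in \cite{GLS,ALS}. We show that the height at time $t$ lies between the maxima of the walk over two windows of radius $t/p\pm O(\sqrt t)$. The resulting limit, a moving extremum of Brownian motion, was found for two-velocity ballistic annihilation by Belitsky and Ferrari \cite{BF}.

As in \cite{LS}, we pass from an expected maximum to a density by monotonicity. As in \cite{ALS}, we use mass transport to compare arrows at different times. Two further observations preserve the constant. A pile of arrows can persist only by causing excitations at a linear rate, so piles are exponentially rare. An arrow that is not in a pile jumps exactly at the times congruent to its height modulo $p$.

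For Theorem \ref{thm:over}, we start from a periodic site that its surroundings cannot disturb, an idea taken from \cite{ALS}. Every other site stays within a bounded time of the schedule kept by that site. We then show that the discrepancy is eventually monotone. This replaces the classification of local dynamics used in \cite{ALS}.

\subsection{Organization}
Section \ref{sec:hits} studies a single edge in FCA. Section \ref{sec:heights} constructs the height function and computes $\sigma$. In Section \ref{sec:arrows} we estimate the growth of the height and relate it to the density of arrows. The theorems are deduced in Section \ref{sec:proofs}.

\section{Hits and misses}\label{sec:hits}

This section is deterministic and concerns FCA with $\lfloor\kappa/2\rfloor\leq r\leq\kappa-2$. Put
\[
g:=\kappa-1-r,\qquad\text{so that }1\leq g\leq r.
\]
A blink of $y$ \emph{hits} its neighbor $x$ if $x$ has color in $[1,r]$ at that time. Otherwise it \emph{misses} $x$. A \emph{cycle} of $x$ is the time interval from one blink of $x$ until the next. The interval before the first blink also counts as a cycle.

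\begin{lemma}\label{lem:cycle}
In each cycle, a site is hit at most once by each neighbor. Hence its first blink occurs by time $\kappa+1$, and its consecutive blinks are $\kappa$, $\kappa+1$, or $\kappa+2$ steps apart. If $x$ blinks at time $T$ and some neighbor does not blink during $[T+1,T+r+1]$, then $x$ is excited at most once in the cycle starting at $T$.
\end{lemma}

\begin{proof}
Suppose that $t$ is the first time in a cycle of $x$ at which some neighbor hits $x$ for a second time. Its earlier hit came at a time $s\leq t-\kappa$. During $[s,t)$ the site $x$ is excited at most twice, so $\xi_t(x)\geq\xi_s(x)+\kappa-2>r$, a contradiction. The second claim follows because each excitation adds one step to a cycle. In the last claim, only the other neighbor can hit $x$ before time $T+r+2$. So by that time $x$ has passed color $r$ with at most one excitation.
\end{proof}

\begin{lemma}\label{lem:pair}
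Suppose that a blink of $y$ at time $s$ misses its neighbor $x$. Let $s=S_0<S_1<\cdots$ and $T_0<T_1<\cdots$ be the blinking times of $y$ and $x$ in $[s,\infty)$, and put $\Delta_k=T_k-S_k$. Then $|\Delta_k|\leq g$ for all $k$, and $\max(|\Delta_k|,1)$ is nonincreasing. Moreover, whenever $\Delta_k\geq0$:
\begin{enumerate}[label=(\roman*)]
\item the blink at $S_k$ misses $x$, and the blink at $T_k$ hits $y$ if and only if $\Delta_k>0$;
\item during $[S_k,T_{k+1}]$ the site $x$ is excited at most once, and only after $T_k$;
\item if $\Delta_k\geq2$ and $S_{k+1}-S_k=\kappa+2$, then $0\leq\Delta_{k+1}<\Delta_k$.
\end{enumerate}
The same statements hold with the two sites interchanged when $\Delta_k\leq0$.
\end{lemma}

\begin{proof}
At time $s$ the color of $x$ is $0$ or exceeds $r$, so $0\leq\Delta_0\leq g$. Assume inductively that $|\Delta_k|\leq g$. By symmetry we may take $\Delta_k\geq0$.

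During $[S_k,T_k)$ the color of $x$ is at least $\kappa-g>r$. Thus $x$ is not excited during $[S_k,T_k]$, and the blink at $S_k$ misses. If $\Delta_k>0$, then at time $T_k$ the color of $y$ lies in $[1,\Delta_k]\subseteq[1,r]$. This proves (i).

It follows that $S_{k+1}-T_k\geq\kappa+1-g=r+2$ when $\Delta_k>0$, while $S_{k+1}-T_k\geq\kappa\geq r+2$ when $\Delta_k=0$. Lemma \ref{lem:cycle} now gives (ii), and so $T_{k+1}-T_k\in\{\kappa,\kappa+1\}$.

If $\Delta_k=0$, the same holds for $y$, and $|\Delta_{k+1}|\leq1$. If $\Delta_k>0$, then $S_{k+1}-S_k\in\{\kappa+1,\kappa+2\}$. Hence $\Delta_k-2\leq\Delta_{k+1}\leq\Delta_k$, and the second inequality is strict when $S_{k+1}-S_k=\kappa+2$. This proves (iii). It also gives $|\Delta_{k+1}|\leq\max(|\Delta_k|,1)\leq g$, which completes the induction.
\end{proof}

The next two lemmas separate the critical and overcoupled regimes. From now on we write $t_0:=(\kappa+2)^2$.

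\begin{lemma}\label{lem:miss}
If $r=\lfloor\kappa/2\rfloor$, then on every edge one endpoint misses the other by time $t_0$. If $\kappa$ is odd, this happens at the first or second time that an endpoint blinks.
\end{lemma}

\begin{proof}
Suppose that $y$ blinks at time $s$ and hits $x$, which has color $c\in[1,r]$. Let $s'$ be the next time that $x$ or $y$ blinks. Let $a,b\in\{0,1\}$ count the excitations of $x$ and $y$ during $(s,s')$. If $y$ blinks at $s'$, then it misses $x$ by Lemma \ref{lem:cycle}. Otherwise $x$ blinks at $s'=s+\kappa-c+1+a$, and $y$ then has color
\[
\kappa-c+1+a-b\geq\kappa-r.
\]
For odd $\kappa$ this exceeds $r$, and we are done. For $\kappa=2r$, a hit at $s'$ forces $c=r$, $a=0$, and $b=1$. In that case $s'=s+r+1$, and the other neighbor $z$ of $y$ blinks during $[s+1,s+r]$.

Now let $\kappa=2r$ and let $s\leq\kappa+1$ be the first time that an endpoint, say $y$, blinks. Suppose that there is no miss through time $s+(r+1)(\kappa+2)\leq t_0$. By the previous paragraph, the consecutive blinks of $y$ occur at $s_i=s+i(\kappa+2)$, and $z$ blinks at $s_i+j_i$ for some $j_i\in[1,r]$, for each $0\leq i\leq r$.

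The site $y$ does not blink in the $r+1$ steps after $s_i+j_i$. By Lemma \ref{lem:cycle}, the next blink of $z$ is at $s_{i+1}+j_i-2$ or $s_{i+1}+j_i-1$. The blink after that occurs no earlier than $s_{i+1}+\kappa-1>s_{i+1}+r$. Therefore $j_0>j_1>\dots>j_r$, which is impossible in $[1,r]$.
\end{proof}

The following lemma is a variant of the seven-site construction in \cite{ALS}.

\begin{lemma}\label{lem:seed}
Suppose that $r>\lfloor\kappa/2\rfloor$ and that consecutive sites $z,y,x,y',z'$ have initial colors $0,0,r,0,0$. Then $y$ blinks exactly at the multiples of $\kappa+1$.
\end{lemma}

\begin{proof}
Call a time $s$ \emph{good} if $y$ and $y'$ blink at $s$, the site $x$ has color $r$ at $s$, and each of $z,z'$ blinks during $[s-g,s]$. Time $0$ is good. Let $s$ be good, and let $z$ blink at $s-d$ with $0\leq d\leq g$.

If $d\geq1$, then $y$ hits $z$ at time $s$, so the current cycle of $z$ has length $\kappa+1$ or $\kappa+2$. If $d=0$, it has length $\kappa$ or $\kappa+1$ by Lemma \ref{lem:cycle}. In both cases the next blink of $z$ lies in
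\[
[s+r+2,\,s+\kappa+1]=[s+\kappa+1-g,\,s+\kappa+1].
\]
The same holds for $z'$.

The site $x$ is excited at time $s$ and blinks at $s+\kappa+1-r$. Since $\kappa+1-r\leq r$, this blink hits $y$ and $y'$. These two sites reach color $r+1$ at time $s+r+2$, so $z$ and $z'$ do not hit them. Hence they next blink at $s+\kappa+1$, when $x$ again has color $r$. Thus $s+\kappa+1$ is good.
\end{proof}

\section{Heights}\label{sec:heights}

In this section and the next we fix a critical system. The following proposition lets us treat CCA and FCA together.

\begin{proposition}\label{prop:height}
There is a function $h_0\colon\Z\to\Z$ such that $h_t(x):=h_0(x)+\EE_t(x)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Modulo $\kappa$, we have $h_t(x)\equiv\xi_t(x)$ for CCA and $h_t(x)\equiv t-\xi_t(x)$ for FCA.
\item The increment $\eta_x:=h_0(x+1)-h_0(x)$ has mean zero and is a fixed function of the initial colors in $[x-t_0,x+1+t_0]$.
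\item For $t\geq t_0$ we have $|h_t(x+1)-h_t(x)|\leq r$, and $x$ is excited at time $t$ if and only if it has a neighbor $y$ with
\begin{equation}\label{eq:rule}
h_t(y)>h_t(x)\qquad\text{and}\qquad h_t(y)\equiv t\pmod p.
\end{equation}
\item If $t\geq t_0$ and $|h_t(1)-h_t(0)|\geq2$, then $\EE_t(0)+\EE_t(1)\geq t/(\kappa+2)-t_0$.
\end{enumerate}
\end{proposition}

Note that, by (i) and (iii), two neighbors have the same color at a time $t\geq t_0$ exactly when they have the same height.

\begin{proof}[Proof for CCA]
Set $h_0(0)=\xi_0(0)$, and let $\eta_x$ be the representative of $\xi_0(x+1)-\xi_0(x)$ in $[-r,r]$. Then (i) holds, and (ii) follows from reflection symmetry. So long as all height differences lie in $[-r,r]$, a site is excited exactly when it has a higher neighbor. In one step, a difference $d\geq1$ therefore becomes $d$ or $d-1$, and a difference $0$ becomes $-1$, $0$, or $1$. This gives (iii) by induction. A difference of at least $2$ at time $t$ was at least $2$ at all earlier times, so the lower site was excited at every step. This gives (iv).
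\end{proof}

\begin{proof}[Proof for FCA]
Fix an edge, and let $s\leq t_0$ be the time of its first miss, which exists by Lemma \ref{lem:miss}. In the notation of Lemma \ref{lem:pair}, define the increment of $h_0$ along this edge by requiring that
\[
h_s(x)-h_s(y)=\Delta_0.
\]
Set $h_0(0)=-\xi_0(0)$. We have $\Delta_0\equiv\xi_s(y)-\xi_s(x)$, and at each site $t-\xi_t-\EE_t$ is constant in time modulo $\kappa$. This gives (i). The increment is determined by the colors on the edge up to time $t_0$ and changes sign under reflection, which gives (ii).

Put $\Phi_t=t-h_t$. At each site, $\Phi_t$ stays fixed at an excitation and otherwise increases by one. It is a multiple of $\kappa$ exactly at the blinks. Our choice of increment makes $\Phi_{S_0}(y)=\Phi_{T_0}(x)$, and hence $\Phi_{S_k}(y)=\Phi_{T_k}(x)$ for all $k$. Since a blinking site is never excited, we have $T_k<S_k$ if and only if $h_{S_k}(y)>h_{S_k}(x)$. By Lemma \ref{lem:pair}, this is exactly when the blink at $S_k$ hits $x$. The same applies to the blinks of $x$, which proves the rule \eqref{eq:rule}.

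Let $m_k=\min(S_k,T_k)$. We claim that
\begin{equation}\label{eq:diff}
|h_t(x)-h_t(y)|\leq\max(|\Delta_k|,1)\qquad\text{for }m_k\leq t\leq m_{k+1}.
\end{equation}
We may take $\Delta_k\geq0$. At time $m_k$ the difference $h(x)-h(y)$ equals $\Delta_k$. If $\Delta_k=0$, each site is excited at most once before $m_{k+1}$. If $\Delta_k>0$, then $y$ is excited at most twice, and $x$ is excited at most once and only after $y$ has been. So the difference stays in $[\Delta_k-2,\Delta_k]$. This proves \eqref{eq:diff} and, as $g\leq r$, completes (iii).

Finally, suppose that the left side of \eqref{eq:diff} is at least $2$. Then $|\Delta_j|\geq2$ for all $j\leq k$, so each of the first $k$ pairs of blinks caused an excitation before time $t$. Since $t\leq s+(k+1)(\kappa+2)$, we obtain (iv).
\end{proof}

The sequence $(\eta_x)$ is stationary, bounded, centered, and finitely dependent. The constant in Theorem \ref{thm:crit} is defined by
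\begin{equation}\label{eq:sigma}
\sigma^2:=\sum_{|x|\leq2t_0+1}\E[\eta_0\eta_x]=\lim_{n\to\infty}\frac1n\operatorname{Var}(\eta_0+\dots+\eta_{n-1}).
\end{equation}

\begin{lemma}\label{lem:pos}
For every critical system, $\sigma>0$.
\end{lemma}

\begin{proof}
First consider the configuration with color $i$ to the left of an edge and $i+1$ to its right. For CCA, the increment is $1$ on this edge and $0$ elsewhere. For FCA, the only excitations move the interface one step to the right, and they occur when the left color is $0$. So the height function that starts with a single increment $-1$ has increments in $\{-1,0\}$ at all times. These are congruent modulo $\kappa$ to the increments of $h_t$, which at time $t_0$ have absolute value at most $r\leq\kappa-2$. Thus the increments agree.

Let $L=2t_0+2$, and consider the words
\[
w=0^{(\kappa+1)L}\qquad\text{and}\qquad w'=0^L1^L\cdots(\kappa-1)^L0^L.
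\]
Replacing an occurrence of $w$ by $w'$ affects only increments that are determined by colors inside this occurrence. Each such increment depends on $L$ consecutive colors, among which there is at most one interface. So the replacement adds $\kappa$ to the sum of the increments for CCA, and $-\kappa$ for FCA.

Divide $[0,n)$ into intervals of length $(\kappa+1)L$, discarding any remainder. Condition on the set of intervals that carry one of $w,w'$, and on all other colors. Then $\eta_0+\dots+\eta_{n-1}$ is a constant plus $\pm\kappa$ times a binomial variable. Its success probability is a fixed number in $(0,1)$, and its expected number of trials grows linearly in $n$. Hence so does the variance in \eqref{eq:sigma}.
\end{proof}

\begin{lemma}\label{lem:formula}
In the uniform case with $\kappa$ odd, $\sigma^2$ is given by \eqref{eq:formula}.
\end{lemma}

\begin{proof}
Here $\kappa=2r+1$. Let $\delta_x\in[-r,r]$ represent $\xi_0(x)-\xi_0(x+1)$. For any fixed $y$, the color $\xi_0(y)$ and all of the $\delta_x$ are independent and uniform. For CCA we have $\eta_x=-\delta_x$, so $\sigma^2=r(r+1)/3=(\kappa^2-1)/12$.

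For FCA, we first check that the height difference on an edge lies in $[-r,r]$ when an endpoint first blinks. This is clear if the blink is a miss. Otherwise, use the notation from the proof of Lemma \ref{lem:miss}. The next blink is a miss, and by then $h(y)-h(x)$ has changed by $b-a-1$. Since $c+b-a-1\in[-r,r]$, the difference at the first blink was $c$.

Before that first blink, each endpoint is excited at most once. So $\eta_x=\delta_x$ unless these excitations carry $\delta_x$ to $\pm(r+1)$. The value $r+1$ requires that $\delta_x=r$ and that $x+1$ is excited, which forces $j:=\xi_0(x+1)\in[1,r]$. Then $x$ has color $j+r$ and blinks at time $r+1-j$ without being excited. The site $x+1$ is excited before this time exactly when $x+2$ blinks by time $r-j$, that is, when $\delta_{x+1}\geq j$. The value $-(r+1)$ is symmetric. Thus $\eta_x=\delta_x+\kappa F_x^+-\kappa F_{x+1}^-$, where
\[
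F_x^+=\ind{\delta_x=-r,\ 1\leq\xi_0(x)\leq-\delta_{x-1}},\qquad
F_x^-=\ind{\delta_{x-1}=r,\ 1\leq\xi_0(x)\leq\delta_x}.
\]
So $\sigma^2$ is the limiting variance of the sequence $\delta_x+\kappa G_x$, with $G_x=F_x^+-F_x^-$.

The variable $G_0$ is centered and independent of $\delta_x$ for $x\notin\{-1,0\}$. Counting gives
\[
\E G_0^2=\frac{r(r+1)}{\kappa^3},\qquad
\E[G_0(\delta_{-1}+\delta_0)]=-\frac2{\kappa^3}\sum_{d=1}^rd(d+r)=-\frac{r(r+1)(r+\kappa/3)}{\kappa^3}.
\]
If $\xi_0(1)\in[1,r]$ then $G_0=0$, and otherwise $G_1=0$. Hence $G_0G_1=0$. Given $\xi_0(1)\equiv-i$ with $0\leq i\leq r$, the indicators $F_0^+$ and $F_0^-$ have means $i/\kappa^2$ and $(r-i)/\kappa^2$. Given $\xi_0(1)$, the variables $G_0$ and $G_2$ are independent, and by reflection their means are opposite. Therefore
\[
\E[G_0G_2]=-\frac1{\kappa^5}\sum_{i=0}^r(2i-r)^2=-\frac{r(r+1)(r+2)}{3\kappa^5}.
\]
Since $G_0$ and $G_x$ are independent for $|x|\geq3$, we conclude that
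\[
\sigma^2=r(r+1)\left(\frac13-\frac{2(r+\kappa/3)}{\kappa^2}+\frac1\kappa-\frac{2(r+2)}{3\kappa^3}\right).
\]
Substituting $r=(\kappa-1)/2$ gives \eqref{eq:formula}.
\end{proof}

\section{Growth and arrows}\label{sec:arrows}

Write $W=h_{t_0}$, so that $|W-h_0|\leq t_0$. For $t\geq t_0$, let $W_-$ and $W_+$ be the minimum and maximum of $W$ on $[-4t,4t]$, and put $\Omega_t=W_+-W_-$. Split $(\eta_x)$ into $2t_0+2$ subsequences of independent variables and apply the maximal form of Hoeffding's inequality \cite{Hoe} to each. This gives
\begin{equation}\label{eq:tail}
\P(\Omega_t\geq u)\leq Ce^{-u^2/(Ct)}\qquad\text{for all }u\geq0.
\end{equation}
By \eqref{eq:rule}, an excited site never overtakes the old height of the neighbor that excites it. Hence
\begin{equation}\label{eq:range}
W_-\leq h_s(y)\leq W_+\qquad\text{for }|y|\leq3t\text{ and }t_0\leq s\leq t.
\end{equation}
In particular, $\EE_t(0)$ and $\EE_t(1)$ are at most $\Omega_t+t_0$. Combining this with \eqref{eq:tail} and Proposition \ref{prop:height}(iv), we see that piles are rare:
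\begin{equation}\label{eq:pile}
b_t:=\P(|h_t(1)-h_t(0)|\geq2)\leq Ce^{-t/C}.
\end{equation}

\subsection{A moving maximum}

\begin{lemma}\label{lem:window}
Let $\Gamma_t=2\Omega_t+t_0+2$. For $t\geq t_0$ and $|x|\leq2t$,
\[
\max_{|y-x|\leq t/p-\Gamma_t}W(y)\ \leq\ h_t(x)\ \leq\max_{|y-x|\leq t/p+\Gamma_t}W(y),
\]
where an empty maximum is $-\infty$.
\end{lemma}

\begin{proof}[Proof of the upper bound]
Write $\Phi_s=s-h_s$ for both models. Follow a path backward from $(x,t)$ to time $t_0$. From $(z,s)$, go to $(z,s-1)$ if $z$ was not excited at time $s-1$. Otherwise go to $(z',s-1)$, where $z'$ is a neighbor that excited $z$.

The height does not decrease along this path, and $\lceil\Phi/p\rceil$ does not increase. At a sideways step we have $\Phi_s(z)=\Phi_{s-1}(z)>\Phi_{s-1}(z')$, and the last quantity is a multiple of $p$. So $\lceil\Phi/p\rceil$ drops by at least one. The path therefore ends at a site $y$ with $W(y)\geq h_t(x)$ and
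\[
|y-x|\leq\frac{\Phi_t(x)-\Phi_{t_0}(y)}p+1\leq\frac{t+\Omega_t}p+1.
\]
The last inequality uses \eqref{eq:range}, which applies because $|y-x|\leq t$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We may assume that $t/p\geq\Gamma_t$. Let $k_0,\dots,k_0+J$ be the integers $k$ with $t_0-W_-\leq kp\leq t-W_+$. Then
\[
J\geq\frac{t-t_0-\Omega_t}{p}-2\geq \frac tp-\Gamma_t+\Omega_t.
\]
For such $k$ and $|z|\leq3t$, the bound \eqref{eq:range} shows that there is a first time $\tau_k(z)\in[t_0,t]$ at which $\Phi(z)=kp$. Let $H_k(z)=\tau_k(z)-kp$ be the height of $z$ at that time. We claim that, for neighbors $z,z'\in[-3t,3t]$ and $k_0\leq k<k_0+J$,
\begin{equation}\label{eq:step}
H_{k+1}(z)\geq\min\{H_k(z)+1,\,H_k(z')\}.
\end{equation}
If this fails, then $H_k(z')>H_k(z)=H_{k+1}(z)=:H$. So $z$ has height $H$ and is not excited throughout $I=[kp+H,\,kp+H+p-1]$.

Suppose that $p=1$. The time $k+H$ precedes $\tau_k(z')$, so $z'$ is then higher than $z$ and excites it, a contradiction. Suppose that $p=\kappa$. At the last time in $I$ the height of $z'$ is at most $H+r\leq H+p-1$, so $\Phi(z')\geq kp$. Hence $\tau_k(z')\in I$, and at that time $z'$ excites $z$ by \eqref{eq:rule}. This contradiction proves \eqref{eq:step}.

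Now let $y=y_0,y_1,\dots,y_n=x$ be consecutive sites with $n\leq t/p-\Gamma_t$. Induction on $j$ using \eqref{eq:step} gives
\[
H_{k_0+j}(y_i)\geq\min\{W(y),\,W_-+j-i\}\qquad(0\leq i\leq n,\ 0\leq j\leq J),
\]
the cases $i=0$ and $j=0$ being immediate. Since $J-n\geq\Omega_t$, we obtain $h_t(x)\geq H_{k_0+J}(x)\geq W(y)$.
\end{proof}

\subsection{The flux of arrows}
Let $t\geq t_0$. If $x$ and $y$ are neighbors and $\ell$ is an integer with $h_t(x)<\ell\leq h_t(y)$, we say that there is an \emph{arrow of level $\ell$} from $y$ to $x$. Let $\rho_t^j$ be the expected number of arrows on the edge $\{0,1\}$ whose level is congruent to $j$ modulo $p$. The total density of arrows is
\[
\rho_t:=\sum_{j=0}^{p-1}\rho_t^j=\E|h_t(1)-h_t(0)|.
\]
By Proposition \ref{prop:height}, the arrows, marked by their levels modulo $p$, have a translation-invariant law. We will use the mass transport principle in the form stated in \cite[Section 2]{BJLRR}: if nonnegative random variables $Z(m,n)$ have a law invariant under diagonal translations, then $\E\sum_nZ(0,n)=\E\sum_nZ(n,0)$.

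\begin{proposition}\label{prop:flux}
For $t\geq t_0$, the density $\rho_t$ is nonincreasing, and
\begin{equation}\label{eq:flux}
\rho_{t+p}-Ce^{-t/C}\leq\E[\EE_{t+p}(0)-\EE_t(0)]\leq\rho_t.
\end{equation}
\end{proposition}

\begin{proof}
We assign a parent at time $t$ to each arrow at time $t+1$. Let the arrow have level $\ell$ and point from $y$ to $x$. If $h_t(y)\geq\ell$, the same arrow was present at time $t$, and it is the parent. Otherwise $h_t(y)=\ell-1$, and $y$ was excited by its other neighbor $z$. In this case we call the arrow a \emph{jump}, and its parent is the arrow of level $\ell$ from $z$ to $y$.

The parent of a jump is absent at time $t+1$, so distinct arrows have distinct parents. Sending unit mass from each arrow of level congruent to $j$ to its parent gives $\rho_{t+1}^j\leq\rho_t^j$. In particular, $\rho_t$ is nonincreasing.

Let $e_t$ be the probability that $0$ is excited at time $t$. By \eqref{eq:rule}, an arrow of level congruent to $t$ points to each excited site. Thus $e_t\leq\rho_t^t$.

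Conversely, consider an arrow from $y$ to $x$ at time $t+1$ with level $\ell\equiv t\pmod p$, and suppose that $|h_t(y)-h_t(x)|\leq1$. If it were not a jump, we would have $h_t(y)=\ell$ and $h_t(x)=\ell-1$. Then $x$ would be excited and reach height $\ell$, which is impossible. So it is a jump. Each excitation produces at most one jump, and each edge carries at most $r$ arrows. Mass transport therefore gives
\[
\rho_{t+1}^t-rb_t\leq e_t\leq\rho_t^t.
\]
Sum this over the times $t,\dots,t+p-1$, which represent each residue once. Monotonicity of each $\rho^j$ and the bound \eqref{eq:pile} then give \eqref{eq:flux}.
\end{proof}

\section{Proofs of Theorems \ref{thm:crit} and \ref{thm:over}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Define $\sigma$ by \eqref{eq:sigma}. Lemmas \ref{lem:pos} and \ref{lem:formula} give its positivity and its value. Donsker's theorem holds for bounded, centered, finitely dependent stationary sequences \cite[Section 19]{Bil}. So the process
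\[
u\mapsto\frac{W(\lfloor ut/p\rfloor)}{\sigma\sqrt{t/p}}
\]
converges in distribution, uniformly on compact sets, to a standard two-sided Brownian motion $B$. By \eqref{eq:tail}, $\Gamma_t/t\to0$ in probability.

Lemma \ref{lem:window} now shows that $\EE_t(0)/\sqrt t=(h_t(0)-h_0(0))/\sqrt t$ converges in distribution to $\sigma M/\sqrt p$. These variables are uniformly integrable because of \eqref{eq:tail} and the bound $\EE_t(0)\leq\Omega_t+t_0$. This proves (ii), and in particular
\[
f(t):=\E\,\EE_t(0)\sim c\sqrt t,\qquad c=\frac{2\sigma}{\sqrt{\pi p}}.
\]

For (i), fix $\varepsilon\in(0,1)$ and let $n=\lfloor\varepsilon t/p\rfloor$. Summing \eqref{eq:flux} and using the monotonicity of $\rho_t$ gives
\[
f(t+np)-f(t)\leq n\rho_t\leq f(t)-f(t-np)+o(1).
\]
Hence every limit point of $\sqrt t\,\rho_t$ lies between $pc(\sqrt{1+\varepsilon}-1)/\varepsilon$ and $pc(1-\sqrt{1-\varepsilon})/\varepsilon$. Letting $\varepsilon\to0$ shows that $\sqrt t\,\rho_t\to pc/2=\sigma\sqrt{p/\pi}$. Since $\rho_t-rb_t\leq D_t\leq\rho_t$, part (i) follows from \eqref{eq:pile}.

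For (iii), we may assume by Skorokhod's representation theorem that the rescaled walks converge almost surely. Let $U$ be the almost surely unique maximizer of $B$ on $[-1,1+a]$. Consider the windows in Lemma \ref{lem:window} for the sites $x\in[0,at/p]$.

Suppose that $a-1<U<1$. For large $t$, the maximum of $W$ over the union of the larger windows is attained in the intersection of the smaller ones. So $h_t$ is constant on $[0,at/p]$. Suppose instead that $U<a-1$ or $U>1$. Then the maxima of $B$ on $[-1,1]$ and $[a-1,a+1]$ differ, so $h_t(0)\neq h_t(\lfloor at/p\rfloor)$ for large $t$.

The colors are constant on an interval exactly when the heights are. Thus the probability in (iii) converges to $\P(a-1<U<1)$. By the arcsine law for $(U+1)/(a+2)$, this equals $1-\frac4\pi\arcsin\sqrt{a/(a+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:over}]
Let $\beta_k(x)$ be the time of the $k$th blink of $x$, and put
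\[
A_k(x)=\beta_k(x)-k(\kappa+1).
\]
Call an edge a \emph{defect} if neither endpoint ever misses the other. The endpoints of a defect never blink together, so by Lemma \ref{lem:cycle} their blinks alternate. On every other edge, the blinks are eventually paired by Lemma \ref{lem:pair}. As cycles have bounded length, $\beta_k(x)-\beta_k(x+1)$ is bounded in $k$ in both cases.

Almost surely the word $0,0,r,0,0$ occurs in $\xi_0$, and then Lemma \ref{lem:seed} provides a site at which $A_k$ is constant. It follows that, for every $x$, the integer sequence $A_k(x)$ is bounded. We show that it is eventually monotone.

If $x$ is an endpoint of a defect, then it is hit between any two of its blinks. So $A_k(x)$ is nondecreasing.

Otherwise Lemma \ref{lem:pair} eventually applies to both edges at $x$. Consider a later cycle of $x$ of length $\kappa+2$. In it $x$ is hit at two different times, so some neighbor hits it at least two steps after the cycle begins. By Lemma \ref{lem:pair}(i), that blink is paired with the blink that begins the cycle. Part (iii) of the lemma then shows that $\max(|\Delta_k|,1)$ strictly decreases on the corresponding edge. This is a nonincreasing positive integer on each of the two edges, so there are only finitely many such cycles. Thus $A_k(x)$ is eventually nonincreasing.

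In either case $A_k(x)$ is eventually constant, so every site eventually blinks once every $\kappa+1$ steps. The colors of a site after a blink are determined by the blinking times of its neighbors. Hence they too are eventually periodic with period $\kappa+1$.
\end{proof}

\end{document}
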